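\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Outer actions of non-amenable groups]{Outer actions of non-amenable groups are never determined by equivariant $KK$-theory and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be any outer action of any countable non-amenable group $\Gamma$ on a simple separable nuclear C$^*$-algebra. We construct outer actions of $\Gamma$ that have the same $KK^{\Gamma}$-class as $\alpha\otimes\id_{\Z}$ and induce the same action on the tracial completion, but that form continuum many cocycle conjugacy classes and are not classifiable by countable structures. In particular, $\Gamma$ is amenable if and only if some strongly outer $\W$-absorbing action of $\Gamma$ on the Razak-Jacelon algebra $\W$ is determined, among $\W$-absorbing actions, by its extension to the injective II$_1$ factor. This gives converses to the classification theorems of Nawata, Gabe-Szab\'o and Gardella for actions of amenable groups.
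\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ (\cite{J}, \cite{Raz}) has a unique trace and is $KK$-equivalent to $\{0\}$. Hence equivariant $KK$-theory gives no information about an action of the form $\alpha\otimes\id_{\W}$, and the evident remaining invariant is the induced action on the injective II$_1$ factor $\mathcal{R}_0$. Nawata proved in \cite{Na1} that a countable amenable group has only one strongly outer action of this form on $\W$, in line with Ocneanu's theorem \cite{Oc}. In \cite{Na2} he removed the tensor factor $\id_{\W}$ for a class of torsion-free elementary amenable groups, and in \cite{Na3} he showed that aperiodic automorphisms of $\W$ are determined by their extensions to $\mathcal{R}_0$.

These results are part of a program that aims to classify actions on simple nuclear $\Z$-stable C$^*$-algebras by equivariant $KK$-theory and tracial data. Gabe and Szab\'o \cite{GS} completed it for amenable outer actions on Kirchberg algebras. Recently Gardella \cite{Ga} completed it for amenable strongly outer actions of groups with the Haagerup property on unital stably finite classifiable C$^*$-algebras. He also proved Szab\'o's conjecture \cite{Sz} on actions of torsion-free amenable groups.

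An action of a non-amenable group that preserves a tracial state is never amenable, so none of these theorems applies to actions of such groups on $\W$, $\Z$ or UHF algebras. Uniqueness is known to fail there. Ocneanu's theorem is false for every non-amenable group by the work of Jones \cite{Jo} (see also \cite{BV}), and Gardella and Lupini \cite{GLu} obtained C$^*$-algebraic counterparts. However, these results exploit the induced actions on von Neumann algebras. They leave open whether the C$^*$-algebraic part of the program, namely the reduction to $KK$-theory and von Neumann algebras, remains valid for some non-amenable groups or at least for some of their actions. The closest earlier work is due to Gardella, Kranz and Vaccaro \cite{GKV}. They found examples in which one of the main tools of this reduction, equivariant property (SI), fails.

We show that the reduction itself fails for every non-amenable group and at every outer action. A \textit{tracial $KK$-equivalence} is an equivariant embedding that is invertible in $KK^{\Gamma}$ and identifies the trace spaces and the tracial completions (Definition \ref{def:tkk}). All crossed products below are full crossed products.

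\begin{mainthm}
(Theorem \ref{thm:main}.) \ \\
Let $\alpha$ be an outer action of a countable discrete non-amenable group $\Gamma$ on a simple separable nuclear C$^*$-algebra $A$. Then there exists a Borel family $(B_\sigma,\beta_\sigma)_{\sigma\in\R^{\N}}$ of equivariantly $\Z$-stable outer actions of $\Gamma$ on simple separable nuclear C$^*$-algebras with the following properties: \ \\
(i) for every $\sigma$, there exists a tracial $KK$-equivalence from $(A\otimes\Z,\alpha\otimes\id_{\Z})$ to $(B_\sigma,\beta_\sigma)$, \ \\
(ii) the family contains continuum many cocycle conjugacy classes, and cocycle conjugacy on it is not classifiable by countable structures.
\end{mainthm}

Thus classification cannot be restored by adding countable groups or modules to the invariant in a Borel way, even if the whole action on the tracial completion is already part of the invariant. If $A$ is unital and classifiable, then every $B_\sigma$ is isomorphic to $A$, and we obtain converses to the theorems of Gabe-Szab\'o and Gardella for amenable groups (Corollary \ref{cor:classifiable}). There is no conflict with their results on amenable actions, since the actions $\beta_\sigma$ are not required to be amenable. Property (ii) survives tensoring with $\id_{\W}$, and this gives the following converse to Nawata's theorem.

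\begin{mainthm2}
(Corollary \ref{cor:W}.) \ \\
Let $\alpha$ be a strongly outer action of a countable discrete group $\Gamma$ on $\W$. Consider the $\W$-absorbing actions on $\W$ whose extensions to $\mathcal{R}_0$ are conjugate to $\tilde\alpha\otimes\id_{\mathcal{R}_0}$. If $\Gamma$ is amenable, then they are all cocycle conjugate. If $\Gamma$ is not amenable, then they form continuum many cocycle conjugacy classes and are not classifiable by countable structures.
\end{mainthm2}

The proof has three steps. In Section \ref{sec:rigid} we construct a family of commutative dynamical systems that are uniformly separated by maximal tensor norms on their crossed products. This is the only place where non-amenability is used. It combines the Gaboriau-Lyons theorem \cite{GL}, Epstein's co-induction \cite{Ep} and the expansion argument behind relative property (T) for $\mathbb{Z}^2\rtimes SL_2(\mathbb{Z})$ (see \cite{Bu}). In Section \ref{sec:towers} we reproduce these norms in an algebra of sequences over $A$. For this we use the small Rohlin towers of Kishimoto \cite{Ki} and Sato \cite{Sa}, together with a slowly varying cut-off in the spirit of Voiculescu \cite{Vo}. In Section \ref{sec:simple} we make the resulting algebra simple by an inductive limit modeled on Goodearl's \cite{Go}. Embeddings of $\W$ into $\Z$ ensure that the added part contributes neither $KK$-theory nor traces. The final separability argument follows the pattern of Junge-Pisier \cite{JP} and Ioana \cite{Io}, combined with Hjorth's turbulence theorem \cite{Hj}.

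\section{Preliminaries}

\subsection{Notations and basic definitions}\label{sec:notation}

Throughout, $\Gamma$ is a countable discrete group with identity $\iota$. We write $M(A)$ for the multiplier algebra of $A$, $T(A)$ for its set of tracial states, and $A^{\sim}$ for its unitization, with $A^\sim=A$ if $A$ is unital. The abbreviation c.p.c.\ stands for completely positive and contractive. Actions $\alpha$ on $A$ and $\beta$ on $B$ are \textit{cocycle conjugate} if $\alpha$ is conjugate to $g\mapsto\mathrm{Ad}(v_g)\circ\beta_g$ for unitaries $v_g\in M(B)$ with $v_{gh}=v_g\beta_g(v_h)$.

An action $\alpha$ is \textit{outer} if no $\alpha_g$ with $g\neq\iota$ is implemented by a unitary in $M(A)$. An outer action is \textit{strongly outer} if, for every $g\neq\iota$ and every $\alpha_g$-invariant $\tau\in T(A)$, the automorphism induced by $\alpha_g$ on $\pi_\tau(A)''$ is outer. We call $A$ \textit{monotracial} if it has a unique tracial state $\tau_A$ and no unbounded traces. In this case $\tilde\alpha$ is the induced action on $\pi_{\tau_A}(A)''$.

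If $B$ is simple, separable, nuclear and monotracial, then $B\otimes\W\cong\W$ by \cite{CE} and \cite{EGLN}. Following \cite{Na2}, an action on $\W$ is \textit{$\W$-absorbing} if it is cocycle conjugate to $\beta\otimes\id_{\W}$ for an action $\beta$ on such an algebra $B$. Robert's classification \cite[Theorem 1.0.1]{Rob} provides an embedding of $\W$ into the Jiang-Su algebra $\Z$. Since $M_2(\W)\cong\W\cong\W\otimes\W$, we can fix an isomorphism and two embeddings
$$
\Delta:\W\to\W\otimes\W,\qquad \eta_1,\eta_2:\W\to\Z\quad\text{with}\quad \eta_1(\W)\eta_2(\W)=\{0\}.
$$

\begin{Def}\label{def:tkk}
An equivariant nondegenerate embedding $(A,\alpha)\subseteq(B,\beta)$ of separable C$^*$-algebras is a \textit{tracial $KK$-equivalence} if the following hold: \ \\
(i) it is invertible in $KK^{\Gamma}(A,B)$, \ \\
(ii) restriction is a bijection from $T(B)$ onto $T(A)$, \ \\
(iii) the unit ball of $A$ is dense in that of $B$ for the seminorm $\sup_{\tau\in T(B)}\tau(x^*x)^{1/2}$, which is taken to be zero if $T(B)$ is empty.
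\end{Def}

In this situation the uniform tracial completions of $A$ and $B$ coincide equivariantly, and $\pi_\tau(A)''=\pi_\tau(B)''$ for every $\tau\in T(B)$.

\subsection{Full crossed products}\label{sec:full}

We denote the full crossed product by $B\rtimes\Gamma$ and its canonical unitaries by $u_g$. Cocycle conjugate actions have isomorphic full crossed products. For a fixed C$^*$-algebra $P$, we use the following standard properties of the functor $B\mapsto(B\rtimes\Gamma)\otimes_{\max}P$ (see \cite[Chapter 3]{BO} and \cite{BEW}). It preserves short exact sequences and $c_0$-direct sums. It sends equivariant c.p.c.\ maps to c.p.c.\ maps. It also commutes with tensoring by a nuclear C$^*$-algebra that carries the trivial action.

\subsection{Classification by countable structures}

A family $(B_\sigma,\beta_\sigma)_{\sigma\in\R^{\N}}$ is \textit{Borel} if there are generating sequences $(b_i(\sigma))_i$ of $B_\sigma$ such that the norm of every $*$-polynomial in the elements $\beta_{\sigma,g}(b_i(\sigma))$ is a Borel function of $\sigma$. An equivalence relation on $\R^{\N}$ is \textit{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in a countable language. We say that a class of actions is not classifiable by countable structures if it contains a Borel family on which cocycle conjugacy is not.

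The translation action of $c_0$ on $\R^{\N}$ is turbulent. Hence Hjorth's theorem \cite[Chapter 3]{Hj} gives the following criterion.

\begin{pro}\label{pro:hjorth}
Let $\sim$ be an equivalence relation on $\R^{\N}$ all of whose classes are meager. If $\sigma\sim\sigma'$ whenever $\sigma-\sigma'\in c_0$, then $\sim$ is not classifiable by countable structures.
\end{pro}

\section{A rigid family of commutative crossed products}\label{sec:rigid}

Put $\T=\R/\mathbb{Z}$. We write $|w|$ for the Euclidean norm of $w\in\R^3$, and also for the distance from $w\in\T^3$ to $0$.

\begin{lem}\label{lem:expansion}
There exist $\delta>0$ and matrices $P_1,\dots,P_{18}\in SL_3(\mathbb{Z})$ that preserve the third coordinate and have the following property. If $w\in\T^3$ and $0<|w|\leq\delta$, then each of the sets
$$
\{n\mid |P_nw|\leq|w|\}\quad\text{and}\quad\{n\mid |P_n^{-1}w|\leq|w|\}
$$
has at most two elements.
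\end{lem}
\begin{proof}
Put $v_n=(1,n,0)$ and $\ell_n(w)=w_2-nw_1+n^2w_3$ for $w\in\R^3$. Any three of the functionals $\ell_1,\dots,\ell_{18}$ are linearly independent by the Vandermonde determinant. Hence there exists $c>0$ such that, for every $w\neq0$, the inequality $|\ell_n(w)|<c|w|$ holds for at most two values of $n$. Take an integer $L\geq3/c$ and define
$$
P_nw=w+L\ell_n(w)v_n.
$$
Since $\ell_n(v_n)=0$, we have $P_n\in SL_3(\mathbb{Z})$ and $P_n^{-1}w=w-L\ell_n(w)v_n$. If $|\ell_n(w)|\geq c|w|$, then $|P_n^{\pm1}w|\geq2|w|$. The same estimate holds in the $\delta$-ball of $\T^3$ as soon as $\delta\|P_n^{\pm1}\|<1/2$ for all $n$.
\end{proof}

If $Y$ is a closed invariant subset of a compact $\Gamma$-space $X$, let $x|_Y\in C(Y)\rtimes\Gamma$ denote the image of $x\in C(X)\rtimes\Gamma$.

\begin{thm}\label{thm:rigid}
Let $\Gamma$ be non-amenable. There exist a compact metrizable $\Gamma$-space $X$, an invariant continuous surjection $s:X\to\T$ and contractions $x_j=d_ju_{g_j}\in C(X)\rtimes\Gamma$, where $d_j\in C(X)$ and $1\leq j\leq N$, with the following property. For closed invariant sets $Y,Y'\subseteq X$, the number
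$$
m(Y,Y'):=\Big\|\sum_{j=1}^Nx_j|_Y\otimes x_j|_{Y'}\Big\|_{\max}
$$
satisfies: \ \\
(i) $17\leq m(Y,Y)\leq18$ if $Y$ is a fiber of $s$, \ \\
(ii) $m(Y,Y')\leq12$ if $s(Y)\cap s(Y')=\emptyset$.
\end{thm}
\begin{proof}
By the Gaboriau-Lyons theorem \cite{GL}, there are an essentially free probability measure preserving action of $\Gamma$ on a standard space $(\Omega,\mu)$ and an essentially free measurable action of $\mathbb{F}_2$ on $\Omega$ whose orbits are contained in $\Gamma$-orbits. We discard a null set so that both actions are free, and restrict the second action to a subgroup $\mathbb{F}_{18}$ with free generators $\varphi_1,\dots,\varphi_{18}$. Choose a finite set $K\subset\Gamma$ such that
\begin{equation}\label{eq:K}
\sum_{n=1}^{18}\sum_{g\in K}\mu(\{\omega\mid\varphi_n\omega=g\omega\})\geq17 .
\end{equation}

\textit{The space.} Take $P_n$ and $\delta$ from Lemma \ref{lem:expansion}. A point of $X$ is a tuple $x=(\psi_1,\dots,\psi_{18},y)$ of the following kind. Each $\psi_n$ is an injective partially defined map from $\Gamma$ to $\Gamma$, the map $y:\Gamma\to\T^3$ has a constant third coordinate $s(x)$, and
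$$
\psi_n(h)\in Kh,\qquad y(\psi_n(h))=P_ny(h)
$$
whenever $\psi_n(h)$ is defined. We give $X$ the topology of pointwise convergence of $y$ and of the maps $h\mapsto\psi_n(h)h^{-1}\in K\sqcup\{\text{undefined}\}$. Then $X$ is compact and metrizable. An element $g\in\Gamma$ acts by replacing $y$ with $h\mapsto y(hg)$ and $\psi_n$ with $h\mapsto\psi_n(hg)g^{-1}$.

Put $y_0(x)=y(\iota)$ and $U_{n,g}=\{x\mid\psi_n(\iota)=g\}$ for $g\in K$. For fixed $n$, the clopen sets $U_{n,g}$ are pairwise disjoint. So are the sets $gU_{n,g}=\{x\mid\psi_n(g^{-1})=\iota\}$, because $\psi_n$ is injective. Moreover,
\begin{equation}\label{eq:edge}
y_0(gx)=P_ny_0(x)\quad\text{for }x\in U_{n,g}.
\end{equation}

\textit{The elements.} Choose finitely many $f_i\in C(\T^3)_+$ with $\sum_if_i^2=1$ whose supports have diameter at most $\delta$. For $j=(n,g,i,i')$ with $g\in K$, put
$$
x_j=(f_i\circ y_0)\,u_g\,1_{U_{n,g}}\,(f_{i'}\circ y_0).
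$$
Define $\kappa\in C(Y\times Y')$ by $\kappa(x,x')=\sum_if_i(y_0(x))f_i(y_0(x'))$. Then
$$
\sum_jx_j|_Y\otimes x_j|_{Y'}=\sum_{n=1}^{18}S_n,\qquad S_n=\kappa\Big(\sum_{g\in K}(u_g\otimes u_g)1_{U_{n,g}\times U_{n,g}}\Big)\kappa .
$$
The sum in parentheses is a partial isometry and $0\leq\kappa\leq1$. Hence $\|S_n\|\leq1$ and $m(Y,Y')\leq18$.

(i) Fix $t\in\T$ and put $Y=s^{-1}(t)$. We first construct an invariant probability measure on $Y$. For $\omega\in\Omega$, the formula $\varphi_n(h\omega)=\varphi_n^\omega(h)\omega$ defines a free action of $\mathbb{F}_{18}$ on the set $\Gamma$, and $\varphi_n^{g\omega}(h)=\varphi_n^\omega(hg)g^{-1}$. Choose $\omega$ at random according to $\mu$, and let $\psi_n$ be the restriction of $\varphi_n^\omega$ to $\{h\mid\varphi_n^\omega(h)\in Kh\}$. In each $\mathbb{F}_{18}$-orbit in $\Gamma$, take the first point in a fixed enumeration of $\Gamma$ as a base point. Choose the values of $y$ at the base points independently and uniformly in $\T^2\times\{t\}$. By freeness, $y$ extends uniquely to $\Gamma$ so that $y\circ\varphi_n^\omega=P_ny$ for all $n$.

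Each $P_n$ preserves the uniform measure on $\T^2\times\{t\}$, so the law of $y$ given $\omega$ does not depend on the choice of base points. Therefore the law $\nu$ of $(\psi_1,\dots,\psi_{18},y)$ is a $\Gamma$-invariant probability measure on $Y$. In particular, $s$ is surjective. By \eqref{eq:K} we have $\sum_{n,g}\nu(U_{n,g})\geq17$.

There are two commuting representations of $C(Y)\rtimes\Gamma$ on $L^2(Y\times\Gamma)$. They send $du_g$ to the operators
$$
\xi\mapsto\big((x,h)\mapsto d(x)\xi(g^{-1}x,g^{-1}h)\big)\quad\text{and}\quad\xi\mapsto\big((x,h)\mapsto d(h^{-1}x)\xi(x,hg)\big),
$$
respectively. The unit vector $\xi_0=1_{Y\times\{\iota\}}$ is fixed by every $u_g\otimes u_g$. It is also fixed by $\kappa$, because $\kappa(x,x)=1$. Hence
$$
m(Y,Y)\geq\sum_n\langle S_n\xi_0,\xi_0\rangle=\sum_{n,g}\nu(U_{n,g})\geq17 .
$$

(ii) Represent the maximal tensor product faithfully on a Hilbert space, and extend the representation of $C(Y\times Y')$ to bounded Borel functions. For $z=(x,x')$, put $w(z)=y_0(x)-y_0(x')$. Its third coordinate is $s(x)-s(x')$, so $w(z)\neq0$. Let $q_n^{\pm}$ be the projection corresponding to the set
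$$
\{z\mid |w(z)|\leq\delta\ \text{ and }\ |P_n^{\pm1}w(z)|\leq|w(z)|\}.
$$
Lemma \ref{lem:expansion} gives $\sum_nq_n^+\leq2$ and $\sum_nq_n^-\leq2$.

Suppose that $z\in U_{n,g}\times U_{n,g}$ and $\kappa(z)\kappa(gz)\neq0$. Then $|w(z)|\leq\delta$ and $|w(gz)|\leq\delta$, and $w(gz)=P_nw(z)$ by \eqref{eq:edge}. If $|w(gz)|\leq|w(z)|$, then $z$ lies in the set defining $q_n^+$. Otherwise $gz$ lies in the set defining $q_n^-$. It follows that $(1-q_n^-)S_n(1-q_n^+)=0$, that is,
$$
S_n=S_nq_n^++q_n^-S_n(1-q_n^+).
$$
Applying the inequality $\|\sum_na_nb_n\|\leq\|\sum_na_na_n^*\|^{1/2}\|\sum_nb_n^*b_n\|^{1/2}$ to both terms, we obtain $m(Y,Y')\leq2\sqrt{18}\sqrt{2}=12$.
\end{proof}

\section{Small Rohlin towers}\label{sec:towers}

In this section and the next, $\alpha$ is an outer action of a nontrivial group $\Gamma$ on a simple separable nuclear C$^*$-algebra $A$. Note that $A$ is not elementary, because it has an outer automorphism. We let $\Gamma$ act coordinatewise on $\ell^\infty(\N,A)$ and identify $A$ with the constant sequences.

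We use the following consequence of the work of Kishimoto \cite{Ki} and Sato \cite[Proposition 2.1]{Sa}, in the form given in \cite[Proposition 3.3]{Na1}. There exist positive elements $b_m\in A$ of norm one such that
\begin{equation}\label{eq:sato}
\|[b_m,a]\|\to0,\qquad\|b_ma\|\to\|a\|,\qquad\|b_m\alpha_g(b_m)\|\to0
\end{equation}
for all $a\in A^\sim$ and $g\neq\iota$.

\begin{lem}\label{lem:row}
Let $\theta:A^\sim\to M_n(\mathbb{C})$ be a unital completely positive map, let $F\subset A^\sim$ and $\Gamma_0\subset\Gamma\setminus\{\iota\}$ be finite, and let $\varepsilon>0$. Then there exist a row $R\in M_{1,n}(A)$ and a positive element $e\in A$ of norm one such that
$$
\|R^*aR-\theta(a)\otimes e\|<\varepsilon\quad\text{and}\quad\|R^*a\alpha_g(R)\|<\varepsilon
$$
for all $a\in F$ and $g\in\Gamma_0$.
\end{lem}
\begin{proof}
Let $\lambda$ be a pure state of $A$. Then $\pi_\lambda(A^\sim)$ contains no nonzero compact operator. By the matrix version of Glimm's lemma \cite[Section 1.7]{BO}, $\theta$ is a pointwise limit of compressions of $\pi_\lambda$. Hence there are $a_1,\dots,a_n\in A$ such that the matrix $(\lambda(a_i^*aa_j))_{i,j}$ is as close to $\theta(a)$ as we wish for $a\in F$. By excision \cite[Proposition 2.2]{AAP}, there is a positive element $e_0\in A$ of norm one such that $e_0a_i^*aa_je_0$ is as close to $\lambda(a_i^*aa_j)e_0^2$ as we wish for $a\in F$. By \eqref{eq:sato}, we have $\|b_me_0^2b_m\|\to1$, and
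$$
R=(b_ma_1e_0,\dots,b_ma_ne_0),\qquad e=b_me_0^2b_m/\|b_me_0^2b_m\|
$$
have the required properties for large $m$.
\end{proof}

A C$^*$-subalgebra $C\subseteq\ell^\infty(\N,A)$ is called \textit{admissible} if it is separable, nuclear and invariant, and contains $A$ as a nondegenerate subalgebra. For $I\subseteq\N$, let $C|_I$ be the image of $C$ in $\ell^\infty(I,A)$, and let $y|_I\in C|_I\rtimes\Gamma$ be the image of $y\in C\rtimes\Gamma$.

\begin{thm}\label{thm:towers}
Let $X$ be a compact metrizable $\Gamma$-space, let $(z_k)_{k\in\N}$ be a sequence in $X$, and let $x_j=d_ju_{g_j}\in C(X)\rtimes\Gamma$, $1\leq j\leq N$, be contractions. Then there exist an admissible algebra $C$ and $y_1,\dots,y_N\in C\rtimes\Gamma$ with the following property. Let $I\subseteq\N$ be infinite, let $Y\subseteq X$ be a closed invariant set containing $\{z_k\mid k\in I\}$, and let $p_1,\dots,p_N$ be contractions in a C$^*$-algebra $P$. Then
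$$
\Big\|\sum_jy_j|_I\otimes p_j\Big\|_{\max}\leq\Big\|\sum_jx_j|_Y\otimes p_j\Big\|_{\max}+1 .
$$
If every point of $Y$ is a cluster point of $(z_k)_{k\in I}$, then also
$$
\Big\|\sum_jy_j|_I\otimes p_j\Big\|_{\max}\geq\Big\|\sum_jx_j|_Y\otimes p_j\Big\|_{\max}.
$$
\end{thm}
\begin{proof}
Fix a nondegenerate covariant representation $(\pi,U)$ of $(A,\alpha)$ on a separable Hilbert space $H\neq\{0\}$, and a rank one projection $q\in K(H)$. Give $J=K(H)\otimes C(X)$ the diagonal action $\gamma$, which is $\mathrm{Ad}(U_g)$ on the first factor. We regard $A^\sim$ as an invariant subalgebra of $M(J)$ by means of $\pi\otimes1$. Put $f_j=qU_{g_j}^*\otimes d_j\in J$.

The isomorphism $J\rtimes\Gamma\cong K(H)\otimes(C(X)\rtimes\Gamma)$ determined by $u_g\mapsto U_g\otimes u_g$ sends $f_ju_{g_j}$ to $q\otimes x_j$. The same applies to $J_Y=K(H)\otimes C(Y)$. Hence
\begin{equation}\label{eq:M}
M:=\Big\|\sum_jx_j|_Y\otimes p_j\Big\|_{\max}=\Big\|\sum_j(f_j|_Y)u_{g_j}\otimes p_j\Big\|_{\max}.
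\end{equation}

\textit{Step 1: the towers.} Fix a length function $|\cdot|$ on $\Gamma$ with finite balls. For $f\in J+A^\sim$, put $f_{k,h}=\gamma_h^{-1}(f)(z_k)\in B(H)$. Since $J$ is separable, there are nonzero finite rank projections $Q_k$ on $H$ such that
$$
\max_{|h|\leq2k}\|f_{k,h}-Q_kf_{k,h}Q_k\|\to0\quad\text{for all }f\in J .
$$
Choose an orthonormal basis of $Q_kH$, and regard $[f]_k=\bigoplus_{|h|\leq2k}Q_kf_{k,h}Q_k$ as a block diagonal scalar matrix. Then
\begin{equation}\label{eq:mult}
\|[ff']_k-[f]_k[f']_k\|\to0\quad\text{if $f$ or $f'$ belongs to $J$}.
\end{equation}

For each $k$, apply Lemma \ref{lem:row} to $\theta=Q_k\pi(\cdot)Q_k$ to obtain $R_k$ and $e_k$. Form the long row and the diagonal matrix
$$
T_k=(\alpha_h(R_k))_{|h|\leq2k},\qquad\bar e_k=\bigoplus_{|h|\leq2k}Q_k\otimes\alpha_h(e_k).
$$
The $(h,h')$ block of $T_k^*aT_k$ is $\alpha_h(R_k^*\alpha_h^{-1}(a)\alpha_{h^{-1}h'}(R_k))$. Hence, by taking $F$ and $\Gamma_0$ large and $\varepsilon$ small for each $k$, we can arrange that
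\begin{equation}\label{eq:T}
\|T_k^*aT_k-[a]_k\bar e_k\|\to0\quad\text{for all }a\in A^\sim .
\end{equation}
In particular $\|T_k\|\to1$, so after rescaling $R_k$ we may assume that $\|T_k\|\leq1$.

For $g\in\Gamma$, let $c_{k,g}$ be the diagonal matrix that equals $\max\{0,1-|g^{-1}h|/k\}$ on the block $h$, and put $c_k=c_{k,\iota}$. Then $\|c_{k,g}-c_k\|\leq|g|/k$. The matrices $c_{k,g}$ and $\bar e_k$ commute with each other and with every $[f]_k$. Define c.p.c.\ maps
$$
L_k:J\to A,\qquad L_k(f)=T_kc_k[f]_kc_kT_k^* .
$$

\textit{Step 2: the algebra $C$.} Let $L:J\to\ell^\infty(\N,A)/c_0(\N,A)$ be the map induced by $(L_k)_k$. It has three properties.

First, $L$ is equivariant. Indeed, $(\gamma_g(f))_{k,gh}=f_{k,h}$, and so
$$
\alpha_g(L_k(f))=T_kc_{k,g}[\gamma_g(f)]_kc_{k,g}T_k^*\quad\text{for }|g|\leq k.
$$
Second, $L$ has order zero, because \eqref{eq:mult} and \eqref{eq:T} give
$$
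\|L_k(f)L_k(f')-T_kc_k^4\bar e_k[ff']_kT_k^*\|\to0 .
$$
Third, $aL(f)=L(af)$ for $a\in A$. To see this, put $D_k=aT_k[f]_k-T_k[af]_k$. By \eqref{eq:mult} and \eqref{eq:T}, each of the four terms in the expansion of $D_k^*D_k$ is asymptotically equal, up to its sign, to $[f^*a^*af]_k\bar e_k$. Hence $\|D_k\|\to0$.

By the structure theorem for order zero maps \cite{WZ}, there is a $*$-homomorphism
$$
\Lambda:C_0(0,1]\otimes J\to\ell^\infty(\N,A)/c_0(\N,A),\qquad\Lambda(t\otimes f)=L(f),
$$
where $t$ is the identity function. The elements $t\otimes f$ generate the cone, so $\Lambda$ is equivariant and is an $A$-bimodule map. Therefore $A+\mathrm{Im}\,\Lambda$ is an invariant C$^*$-algebra that has $\mathrm{Im}\,\Lambda$ as an ideal.

Let $C$ be the preimage of $A+\mathrm{Im}\,\Lambda$ in $\ell^\infty(\N,A)$. It is separable and invariant, and it is nuclear because nuclearity passes to quotients and extensions. An approximate unit of $A$ is an approximate unit for $c_0(\N,A)$ and for $A+\mathrm{Im}\,\Lambda$, and hence for $C$. Thus $C$ is admissible.

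Fix $k_0\geq\sum_j|g_j|$. Let $l_j\in C$ be the sequence whose $k$-th entry is $L_k(f_j)$ for $k\geq k_0$ and $0$ otherwise. Put $y_j=l_ju_{g_j}$.

Now let $I$ and $Y$ be as in the statement. For $k\in I$, the element $L_k(f)$ depends only on $f|_Y$. Thus $L$ and $\Lambda$ induce maps $L_I$ on $J_Y$ and $\Lambda_I$ on $C_0(0,1]\otimes J_Y$, and $C|_I/c_0(I,A)=A+\mathrm{Im}\,\Lambda_I$. By Section \ref{sec:full}, the norm of $\sum_jy_j|_I\otimes p_j$ is the supremum of the numbers
$$
M_\infty=\Big\|\sum_jL_I(f_j|_Y)u_{g_j}\otimes p_j\Big\|_{\max},\qquad M_k=\Big\|\sum_jL_k(f_j)u_{g_j}\otimes p_j\Big\|_{\max},
$$
where $k\in I$ and $k\geq k_0$. Here $M_\infty$ can be computed in $(\mathrm{Im}\,\Lambda_I\rtimes\Gamma)\otimes_{\max}P$, and $M_k$ is computed in $(A\rtimes\Gamma)\otimes_{\max}P$.

\textit{Step 3: the upper bound.} Since $L_I$ is an equivariant c.p.c.\ map, \eqref{eq:M} gives $M_\infty\leq M$. To estimate $M_k$, let $(\rho,V)$ be a covariant representation of $(A,\alpha)$ on a Hilbert space $\mathcal{H}$ that commutes with a representation of $P$. On $\ell^2(\Gamma)\otimes H\otimes\mathcal{H}$, define
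$$
\Pi(f)=\bigoplus_{h\in\Gamma}f_{k,h}\otimes1,\qquad W_g=\lambda_g\otimes1\otimes V_g,
$$
where $\lambda$ is the left regular representation. Then $(\Pi,W)$ is a covariant representation of $J_Y$ that commutes with $P$.

Regard the column $S=c_k\rho(T_k)^*$ as a contraction from $\mathcal{H}$ to $\ell^2(\Gamma)\otimes H\otimes\mathcal{H}$. It intertwines the two representations of $P$. Moreover,
$$
S^*\Pi(f)S=\rho(L_k(f))\quad\text{and}\quad W_gS=c_{k,g}\rho(T_k)^*V_g\quad\text{for }|g|\leq k .
$$
Hence $\|W_gS-SV_g\|\leq|g|/k$, and
$$
\Big\|\sum_j\rho(L_k(f_j))V_{g_j}p_j\Big\|\leq\Big\|S^*\Big(\sum_j\Pi(f_j)W_{g_j}p_j\Big)S\Big\|+\sum_j\frac{|g_j|}{k}\leq M+1 .
$$
Thus $M_k\leq M+1$.

\textit{Step 4: the lower bound.} Assume that every point of $Y$ is a cluster point of $(z_k)_{k\in I}$. The kernel of $\Lambda_I$ is $C_0(O)\otimes K(H)$ for an open set $O\subseteq(0,1]\times Y$. Suppose that $(1,z)\in O$. If $d\in C(Y)$ satisfies $0\leq d\leq d(z)=1$ and is supported close enough to $z$, then $\|L_I(q\otimes d)\|<1$. On the other hand, \eqref{eq:T} and the block $h=\iota$ give
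$$
\|L_k(q\otimes d)\|=\|c_k^2[q\otimes d]_k\bar e_k\|+o(1)\geq d(z_k)+o(1)\quad(k\in I).
$$
Hence $\|L_I(q\otimes d)\|=1$, which is a contradiction. Therefore evaluation at $t=1$ induces an equivariant $*$-homomorphism $\mathrm{Im}\,\Lambda_I\to J_Y$ that sends $L_I(f)$ to $f$. By \eqref{eq:M}, we conclude that $M_\infty\geq M$.
\end{proof}

\section{A Goodearl type construction}\label{sec:simple}

Fix a sequence $(r_k)_{k\geq1}$ of coordinate maps $\ell^\infty(\N,A)\to A$ in which every coordinate occurs infinitely often. Let $C$ be admissible, and put
$$
E=A\otimes1+C\otimes\W\subseteq C\otimes\W^\sim .
$$
This is an equivariantly split extension of $A$ by $C\otimes\W$. Here and below, $\Gamma$ acts trivially on $\W$ and $\Z$.

With $\Delta,\eta_1,\eta_2$ as in Section \ref{sec:notation}, put $\theta=(\id_{\W}\otimes\eta_1)\circ\Delta:\W\to\W\otimes\Z$. Define $\phi_k:E\to E\otimes\Z$ by
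$$
\phi_k(a\otimes1+c\otimes w)=a\otimes1\otimes1+r_k(c)\otimes1\otimes\eta_2(w)+c\otimes\theta(w).
$$
On $C\otimes\W$, this map is the sum of two $*$-homomorphisms with orthogonal ranges, and both are $A$-bimodule maps. Hence $\phi_k$ is an equivariant $*$-homomorphism. It is injective because $\theta$ is.

Put $\Z_k=\bigotimes_{i=0}^k\Z$ for $0\leq k\leq\infty$, and put $A_k=A\otimes\Z_k$. For finite $k$, put $B_k=E\otimes\Z_k\supseteq A_k$. We embed $B_{k-1}$ into $B_k$ by applying $\phi_k$ to $E$ and placing the new copy of $\Z$ last. Let $(B,\beta)$ be the inductive limit. With our fixed choices, it depends only on the subalgebra $C$. It contains $A_\infty\cong A\otimes\Z$, and $A$ is nondegenerate in $B$. In particular, $\Z_\infty$ is a unital subalgebra of $M(B)$.

\begin{lem}\label{lem:retraction}
There exist equivariant c.p.c.\ maps $\Phi_k:B\to B_k$ such that $\Phi_k(x)\to x$ for all $x\in B$. Given a finite set $F_0\subset B_0$ and $\varepsilon>0$, we can also arrange that $\|\Phi_0(x)-x\|\leq\varepsilon$ for $x\in F_0$.
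\end{lem}
\begin{proof}
The algebra $\theta(\W)+1\otimes\eta_2(\W)\subset\W^\sim\otimes\Z$ is a copy of $\W\oplus\W$. By nuclearity of $\W$ and Arveson's extension theorem, its projection onto the first summand can be approximated on finite sets by c.p.c.\ maps $\Psi_0:\W^\sim\otimes\Z\to\W$. Let $\chi$ be the tensor product of the character of $\W^\sim$ and a state of $\Z$ that has norm one on $\eta_1(\W)$. Then $\chi$ vanishes on $\W\otimes\Z$ and on $1\otimes\eta_2(\W)$. The map
$$
\Psi=\Psi_0+\chi(\cdot)(1-\Psi_0(1)):\W^\sim\otimes\Z\to\W^\sim
$$
is unital and completely positive, and $\Psi(\W\otimes\Z)\subseteq\W$. Hence $\id_C\otimes\Psi$ maps $E\otimes\Z$ into $E$. Moreover, $(\id_C\otimes\Psi)\circ\phi_k$ approximates $\id_E$ on any given finite set for a suitable $\Psi_0$.

Choose increasing finite sets $F_m\subset B_m$, starting with $F_0$, such that $\bigcup_mF_m\cap B_k$ is dense in $B_k$ for every $k$. By the previous paragraph, there are equivariant c.p.c.\ maps $\psi_m:B_{m+1}\to B_m$ with $\|\psi_m(x)-x\|\leq2^{-m-1}\varepsilon$ for $x\in F_m$. Then
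$$
\Phi_k(x)=\lim_{m\to\infty}\psi_k\circ\psi_{k+1}\circ\cdots\circ\psi_m(x)
$$
exists for every $x\in\bigcup_lB_l$ and extends to an equivariant c.p.c.\ map on $B$. It satisfies $\|\Phi_k(x)-x\|\leq2^{-k}\varepsilon$ for $x\in F_k$.
\end{proof}

\begin{thm}\label{thm:simple}
With notation as above, the following hold. \ \\
(1) The algebra $B$ is simple, separable and nuclear, and $\beta$ is conjugate to $\beta\otimes\id_{\Z}$. \ \\
(2) The inclusion $A_\infty\subseteq B$ is a tracial $KK$-equivalence. If $A$ is monotracial, then so is $B$. \ \\
(3) The action $\beta$ is outer. \ \\
(4) For every C$^*$-algebra $P$, the natural map
$$
((C\otimes\W)\rtimes\Gamma)\otimes_{\max}P\to(B\rtimes\Gamma)\otimes_{\max}P
$$
is isometric.
\end{thm}
\begin{proof}
(1) Each $B_k$ is separable and nuclear, and hence so is $B$. The connecting maps do not touch the zeroth copy of $\Z$, so $\beta$ is conjugate to $\beta\otimes\id_{\Z}$.

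Let $\mathcal{I}$ be a nonzero ideal of $B$. It meets some $B_k$ nontrivially, and hence it meets the essential ideal $C\otimes\W\otimes\Z_k$ of $B_k$ nontrivially. Since $\W\otimes\Z_k$ is simple and nuclear, $\mathcal{I}$ contains an element $c\otimes v_k$, where $c\in C$ and $v_k\in\W\otimes\Z_k$ are nonzero and positive. By induction, for each $m\geq k$ this element dominates $c\otimes v_m\in B_m$ for some nonzero positive $v_m\in\W\otimes\Z_m$. Choose $m\geq k$ with $r_{m+1}(c)\neq0$. Then $c\otimes v_m$ dominates a nonzero positive element of $A_{m+1}$. Since $A_\infty$ is simple and nondegenerate in $B$, we get $\mathcal{I}=B$.

(2) The algebra $C\otimes\W$ is $KK^\Gamma$-equivalent to $\{0\}$, and $\mathbb{C}\subset\Z$ is a $KK$-equivalence. By split exactness, all the inclusions $A\subset B_k$ are $KK^\Gamma$-equivalences. Hence so are the connecting maps $B_k\to B_{k+1}$.

An inductive system that admits equivariant c.p.c.\ maps as in Lemma \ref{lem:retraction} is admissible in the sense of Meyer and Nest, and its limit is its homotopy limit in $KK^\Gamma$ \cite[Section 2.4]{MN}. Thus, for every separable $\Gamma$-C$^*$-algebra $D$, there is an exact sequence
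$$
0\to{\varprojlim}^1KK_1^\Gamma(B_k,D)\to KK^\Gamma(B,D)\to\varprojlim KK^\Gamma(B_k,D)\to0 .
$$
It follows that $KK^\Gamma(B,D)\to KK^\Gamma(A,D)$ is bijective for all $D$. Hence $A\subset B$ is a $KK^\Gamma$-equivalence, and so is $A_\infty\subseteq B$.

We turn to traces. Take a nonzero positive contraction $w_0\in\W$, and put $e=1-\eta_2(w_0)\in\Z$. Then $e$ acts as a unit on $\eta_1(\W)$, and $\vartheta:=\tau_{\Z}(e^2)<1$. For $m>k$, let $e_{k,m}\in\Z_m$ be the tensor product of copies of $e$ in the positions $k+1,\dots,m$. Let $\epsilon_m:B_m\to A_m$ be the quotient map. For $x\in B_k$, the formula for the connecting maps shows that $x-\epsilon_m(x)$ belongs to $C\otimes\W\otimes\Z_k\otimes\eta_1(\W)^{\otimes(m-k)}$. Therefore
\begin{equation}\label{eq:small}
x-\epsilon_m(x)=(x-\epsilon_m(x))e_{k,m},\qquad\tau_{\Z_\infty}(e_{k,m}^2)=\vartheta^{m-k}.
\end{equation}

Every $\tau\in T(B)$ induces the unique tracial state on $\Z_\infty\subset M(B)$. Hence
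$$
\tau(|x-\epsilon_m(x)|^2)\leq4\|x\|^2\vartheta^{m-k}.
$$
This proves condition (iii) of Definition \ref{def:tkk} and the injectivity of the restriction map on traces. If $\tau\in T(A_\infty)$, then a limit of the tracial states $\tau\circ\epsilon_m$ along a free ultrafilter defines a tracial state on $B$ that extends $\tau$. Hence the restriction map is surjective.

Finally, suppose that $A$ is monotracial. A densely defined lower semicontinuous trace on $B$ is finite on the Pedersen ideal of $A$, and hence it is bounded on $A$. Since $A$ contains an approximate unit for $B$, it is bounded on $B$. Thus $B$ is monotracial.

(3) For $x\in B_k$ and $m'\geq m>k$, applying $\epsilon_{m'}$ to \eqref{eq:small} gives
$$
\epsilon_{m'}(x)-\epsilon_m(x)=(\epsilon_{m'}(x)-\epsilon_m(x))e_{k,m}.
$$
By the Cauchy-Schwarz inequality, the limit $\Phi(x)=\lim_m(\id_A\otimes\tau_{\Z_\infty})(\epsilon_m(x))$ therefore exists in norm. It defines a conditional expectation $\Phi:B\to A$ that extends $\id_A\otimes\tau_{\Z_\infty}$. We extend $\Phi$ to the multiplier algebras.

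Suppose that $\beta_g=\mathrm{Ad}(u)$ with $g\neq\iota$ and $u\in M(B)$. For $z\in\Z_\infty$, the element $v=\Phi(uz)\in M(A)$ satisfies $va=\alpha_g(a)v$ for all $a\in A$. Since $A$ is simple, $v$ is a scalar multiple of a unitary. Since $\alpha_g$ is outer, $v=0$. Thus $\Phi(uA_\infty)=\{0\}$. For $x\in B_k$, \eqref{eq:small} now gives
$$
\|\Phi(ux)\|=\|\Phi(u(x-\epsilon_m(x))e_{k,m})\|\leq2\|x\|\vartheta^{(m-k)/2}\to0 .
$$
Hence $\Phi$ vanishes on $uB=B$, which is a contradiction.

(4) The inclusion $C\otimes\W\subset C\otimes\W\otimes\Z_0$ has an equivariant conditional expectation, and the larger algebra is an ideal of $B_0$. By Lemma \ref{lem:retraction}, the inclusion $B_0\subset B$ has equivariant c.p.c.\ approximate left inverses. By Section \ref{sec:full}, each of these three inclusions induces an isometry.
\end{proof}

\section{Main theorem}

We now combine the three constructions.

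\begin{thm}\label{thm:main}
Let $\alpha$ be an outer action of a countable discrete non-amenable group $\Gamma$ on a simple separable nuclear C$^*$-algebra $A$. Then there exists a Borel family $(B_\sigma,\beta_\sigma)_{\sigma\in\R^{\N}}$ of outer actions of $\Gamma$ on simple separable nuclear C$^*$-algebras with the following properties. \ \\
(1) Each $\beta_\sigma$ is conjugate to $\beta_\sigma\otimes\id_{\Z}$, and there is a tracial $KK$-equivalence from $(A\otimes\Z,\alpha\otimes\id_{\Z})$ to $(B_\sigma,\beta_\sigma)$. If $A$ is monotracial, then so is $B_\sigma$. \ \\
(2) If $\sigma-\sigma'\in c_0$, then $\beta_\sigma$ and $\beta_{\sigma'}$ are conjugate. \ \\
(3) Let $D_0$ be a nonzero separable nuclear C$^*$-algebra. For every separable C$^*$-algebra $D$, the set
$$
\{\sigma\in\R^{\N}\mid(B_\sigma\rtimes\Gamma)\otimes D_0\cong D\}
$$
is meager and contains only countably many points of $\{0,2\}^{\N}$. \ \\
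(4) For every $D_0$ as in (3), the actions $\beta_\sigma\otimes\id_{D_0}$ form continuum many cocycle conjugacy classes and are not classifiable by countable structures.
\end{thm}
\begin{proof}
Take $X$, $s$ and $x_1,\dots,x_N$ from Theorem \ref{thm:rigid}. For $n\in\N$, put $t_n=1/(n+2)\in\T$ and
$$
X_n=s^{-1}(t_n),\qquad Y_n=s^{-1}(\{0\}\cup\{t_m\mid m\neq n\}).
$$
These sets are closed and invariant, and $s(X_n)\cap s(Y_n)=\emptyset$. Partition $\N$ into infinite sets $I_n$. Choose $z_k\in X_n$ for $k\in I_n$ so that every point of $X_n$ is a cluster point of $(z_k)_{k\in I_n}$. Let $C$ and $y_1,\dots,y_N$ be given by Theorem \ref{thm:towers}.

For a tuple $v=(v_1,\dots,v_N)$ in an arbitrary C$^*$-algebra, define
$$
\nu_n(v)=\Big\|\sum_jv_j\otimes x_j|_{X_n}\Big\|_{\max}.
$$
These numbers are preserved by isomorphisms, and
\begin{equation}\label{eq:lip}
|\nu_n(v)-\nu_n(v')|\leq\sum_j\|v_j-v_j'\|\quad\text{for all }n .
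\end{equation}
Theorems \ref{thm:rigid} and \ref{thm:towers} give
\begin{equation}\label{eq:gap}
17\leq\nu_n(y|_{I_n})\leq19,\qquad\nu_n(y|_{\N\setminus I_n})\leq13 .
\end{equation}

For $\sigma\in\R^{\N}$, let $\hat\sigma\in\ell^\infty(\N)$ take the value $\min\{1,|\sigma_n|\}$ on $I_n$. Let $\mathfrak{A}_\sigma\subset\ell^\infty(\N)$ be the C$^*$-algebra generated by $1$, $\hat\sigma$ and the projections $1_{I_n}$. Let $C_\sigma$ be the closed linear span of $\mathfrak{A}_\sigma C$ in $\ell^\infty(\N,A)$. It is a quotient of $\mathfrak{A}_\sigma\otimes C$, so it is admissible. Let $(B_\sigma,\beta_\sigma)$ be the system obtained from $C_\sigma$ in Section \ref{sec:simple}.

This family is Borel. Indeed, $C_\sigma$ is generated by the products of a fixed dense sequence in $C$ with $1$, $\hat\sigma$ and the $1_{I_n}$. Every coordinate of such a product depends continuously on $\sigma$. Together with fixed dense sequences in $A$, $\W$ and the $\Z_k$, these products give generators for all stages of the inductive limit. The norm of a polynomial in their translates is computed in some $C_\sigma\otimes\W^\sim\otimes\Z_k$, where it is the supremum of the norms of the coordinates. Hence it is a lower semicontinuous function of $\sigma$.

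Outerness, simplicity, nuclearity and (1) follow from Theorem \ref{thm:simple}. If $\sigma-\sigma'\in c_0$, then $\hat\sigma-\hat\sigma'$ lies in the closed linear span of the $1_{I_n}$. Hence $C_\sigma=C_{\sigma'}$, which proves (2).

(3) We have an equivariant decomposition $C_\sigma=C|_{I_n}\oplus(1-1_{I_n})C_\sigma$. On the first summand, $\hat\sigma$ is the scalar $\min\{1,|\sigma_n|\}$. The second summand contains $C|_{\N\setminus I_n}$, and $\hat\sigma$ acts on it as an invariant central multiplier of norm at most one. By \eqref{eq:gap}, the tuple $\hat\sigma y$ in $C_\sigma\rtimes\Gamma$ therefore satisfies
\begin{equation}\label{eq:code}
\nu_n(\hat\sigma y)\geq17\ \text{ if }|\sigma_n|>1,\qquad\nu_n(\hat\sigma y)\leq13\ \text{ if }|\sigma_n|<1/2 .
\end{equation}
Tensor this tuple with positive elements of norm one in $\W$ and $D_0$. By Theorem \ref{thm:simple}(4), we obtain a tuple in $(B_\sigma\rtimes\Gamma)\otimes D_0$ with the same values of all $\nu_n$.

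Fix a countable dense subset $\mathcal{V}$ of $D^N$. For $v\in\mathcal{V}$, let $Z_v$ be the set of all $\sigma$ such that, for every $n$,
$$
|\sigma_n|\geq1/2\ \text{ if }\nu_n(v)\geq15,\qquad|\sigma_n|\leq1\ \text{ if }\nu_n(v)<15 .
$$
The set $Z_v$ is closed, and it restricts every coordinate to a proper subset of $\R$. Hence it is nowhere dense. It also contains exactly one point of $\{0,2\}^{\N}$.

Suppose that $(B_\sigma\rtimes\Gamma)\otimes D_0\cong D$. By \eqref{eq:lip}, there exists $v\in\mathcal{V}$ such that $|\nu_n(v)-\nu_n(\hat\sigma y)|<2$ for all $n$. Then \eqref{eq:code} implies that $\sigma\in Z_v$. Since $\mathcal{V}$ is countable, this proves (3).

(4) The crossed product of $\beta_\sigma\otimes\id_{D_0}$ is $(B_\sigma\rtimes\Gamma)\otimes D_0$. By (3), each cocycle conjugacy class in the family is meager and meets $\{0,2\}^{\N}$ in a countable set. Hence there are continuum many classes. The last assertion follows from (2) and Proposition \ref{pro:hjorth}.
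\end{proof}

\begin{cor}\label{cor:W}
Let $\alpha$ be a strongly outer action of a countable discrete group $\Gamma$ on $\W$. Let $\mathcal{F}$ be the class of $\W$-absorbing actions $\gamma$ of $\Gamma$ on $\W$ such that $\tilde\gamma$ is conjugate to $\tilde\alpha\otimes\id_{\mathcal{R}_0}$. If $\Gamma$ is amenable, then all actions in $\mathcal{F}$ are cocycle conjugate. Otherwise $\mathcal{F}$ contains continuum many cocycle conjugacy classes and is not classifiable by countable structures.
\end{cor}
\begin{proof}
All actions in $\mathcal{F}$ are strongly outer, so the amenable case is \cite[Theorem A]{Na1}. If $\Gamma$ is not amenable, apply Theorem \ref{thm:main} with $A=D_0=\W$. Each $B_\sigma$ is simple, separable, nuclear and monotracial, so $B_\sigma\otimes\W\cong\W$. By Theorem \ref{thm:main}(1), the action $\tilde\beta_\sigma$ is conjugate to $\tilde\alpha\otimes\id_{\mathcal{R}_0}$. Hence $\beta_\sigma\otimes\id_{\W}$ belongs to $\mathcal{F}$, and Theorem \ref{thm:main}(4) gives the conclusion.
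\end{proof}

The same dichotomy holds for all unital classifiable C$^*$-algebras, including $\Z$, UHF algebras and Cuntz algebras. For a purely infinite algebra, strong outerness is just outerness.

\begin{cor}\label{cor:classifiable}
Let $A$ be a unital simple separable nuclear $\Z$-stable C$^*$-algebra satisfying the UCT, and let $\alpha$ be a strongly outer action of a countable discrete group $\Gamma$ on $A$. Let $\mathcal{F}$ be the class of strongly outer actions $\beta$ on $A$ for which there exists a tracial $KK$-equivalence from $(A\otimes\Z,\alpha\otimes\id_{\Z})$ to $(A,\beta)$. If $\Gamma$ is amenable, then all actions in $\mathcal{F}$ are cocycle conjugate. Otherwise $\mathcal{F}$ contains continuum many cocycle conjugacy classes and is not classifiable by countable structures.
\end{cor}
\begin{proof}
Suppose that $\Gamma$ is amenable. Two strongly outer actions on such algebras are cocycle conjugate whenever there is a unital equivariant $*$-homomorphism between them that is a $KK^\Gamma$-equivalence and is bijective on traces. This is \cite[Theorem 5.9]{Ga} in the stably finite case, and it follows from the classification in \cite{GS} in the purely infinite case. Hence every action in $\mathcal{F}$ is cocycle conjugate to $\alpha\otimes\id_{\Z}$.

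If $\Gamma$ is not amenable, apply Theorem \ref{thm:main} with $D_0=\mathbb{C}$. The embedding $A\cong A\otimes\Z\subseteq B_\sigma$ is unital, is a $KK$-equivalence and is bijective on traces. Hence the $\Z$-stable algebra $B_\sigma$ satisfies the UCT and has the same Elliott invariant as $A$. By the classification theorem (see \cite{CGSTW} and \cite{Ph}), $B_\sigma\cong A$. Moreover, $\beta_\sigma$ is strongly outer, because it is outer and $\pi_\tau(B_\sigma)''=\pi_\tau(A\otimes\Z)''$ for every $\tau\in T(B_\sigma)$. Thus every $\beta_\sigma$ belongs to $\mathcal{F}$, and Theorem \ref{thm:main}(4) completes the proof.
\end{proof}

\end{document}
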